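\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\spa}{span}
\newcommand\Po{\mathcal{S}}
\newcommand\Poe{\widehat{\Po}}
\newcommand\F{\mathbb{F}}
\newcommand\Zn{\mathbb{Z}}
\newcommand\Nn{\mathbb{N}}
\newcommand\V{\mathbf{V}}
\newcommand\W{\mathbf{W}}
\newcommand\X{\mathbf{X}}
\newcommand\Y{\mathbf{Y}}
\newcommand\Z{\mathbf{Z}}
\newcommand\Q{\mathbf{Q}}
\newcommand\dimv{\mathbf{dim}\,}
\newcommand\cdn{\mathbf{cdn}\,}

\begin{document}

\title[Stability and posets of finite type]{Stable representations of posets
of finite type without classification}
\author{Claude}
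\date{Autonomous unpublished manuscript}

\begin{abstract}
Futorny and Iusenko proved that a finite poset has finite representation type
if and only if its indecomposable subspace representations are all positively
stable, and if and only if they are all positively costable. Their proof
relies on Kleiner's classification and on tables of subrepresentations. We
give a short proof by linear algebra, valid over every field, which uses no
classification in either direction. It produces explicit positive weights for
every indecomposable representation in terms of its dimension vector.
\end{abstract}

\maketitle

\section*{Introduction}

Representations of posets were introduced by Nazarova and Roiter \cite{NR},
and the posets of finite type were determined by Kleiner \cite{Kle}; the book
\cite{Sim} covers this theory. Stability came to representation theory from
invariant theory through the work of King \cite{King}. For quivers, Schofield
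\cite[Theorem 6.1]{Sch} showed that the general representation whose dimension
is a Schur root is stable for a weight read off from the Euler form. This
result does not apply directly to posets, whose representations do not form a
hereditary abelian category.

Over the complex numbers, Grushevoi and Yusenko \cite{GY08,GY09} proved that
every indecomposable representation of a poset of finite type can be
unitarized, which amounts to stability for a positive weight. Futorny and
Iusenko \cite[Theorem 4.1]{FI} worked over an arbitrary field and
characterized finite type both by positive stability and by positive
costability of all indecomposable representations. They use Schofield's
theorem for primitive posets. For the other posets they take Kleiner's list of
exact representations, derive from it a list of sincere ones, and check the
required inequalities against tables of maximal subcoordinate and subdimension
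vectors \cite[Appendices B and C]{FI}. Stability for posets of types
$\mathbb A$ and $\mathbb D$ with several peaks has since been studied through
geometric models; see \cite{BSS} and the references there.

Our aim is to prove the theorem of Futorny and Iusenko with no lists and no
case analysis. We compare its three conditions with a fourth one: every
indecomposable representation is \emph{rigid}, meaning that a certain linear
map attached to it is surjective. A smallest non-rigid indecomposable
representation has a tower of indecomposable self-extensions, and this tower
violates all three conditions at once. If every indecomposable representation
is rigid, then stability is a dimension count, the weight being the coordinate
vector itself. Costability follows by a change of variables, which is
justified by Lemma \ref{lemSum}. That lemma is the main new step, and the same
lemma makes the tower possible.

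Several of the other ideas are known, and we reprove them in the form we need.
Lemma \ref{lemBrick} is the dual of Ringel's argument with an endomorphism of
least rank \cite{Rin83} (see also \cite[\S2]{CB}), adapted to posets. Drozd
\cite{Dro} proved that finite type is equivalent to weak positivity of the
Tits form, and that the indecomposable representations are then determined by
their coordinate vectors. For this, and for the fact that their endomorphisms
are scalar, see also \cite{DK}, where Lemma 4.1 is an independence statement
related to the case $K=V_0$ of our Lemma \ref{lemSum}. In Section
\ref{secFiniteness} we use the standard device of minimizing the endomorphism
ring (cf.\ \cite[2.3]{Rin84}) and Drozd's observation that a weakly positive
form has finitely many positive roots. Obtaining stability from an Euler form
goes back to \cite{Sch}, and weights are made positive by perturbation as in
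\cite{SY,FI}. The only results used without proof are the lemmas of Fitting
and Dickson.

Section \ref{secNot} fixes the notation and defines rigidity. Section
\ref{secRigid} contains the inductive argument, and Section \ref{secMain}
deduces the theorem (Theorem \ref{thmMain}). Appendix \ref{appA}, which is not
needed for the theorem, recovers the particular weights found in \cite{FI}.

\section{Notation and terminology}\label{secNot}

Throughout, $\F$ is an arbitrary field, $\Po$ is a poset with $n$ elements,
$\Poe=\Po\cup\{0\}$, and $\Nn=\{0,1,2,\dots\}$. The indices $s,t$ range over
$\Po$. A \emph{representation} $\V=(V_0;V_s)_{s\in\Po}$ consists of a finite
dimensional space $V_0$ and subspaces $V_s$ with $V_t\subseteq V_s$ for
$t\prec s$. A \emph{morphism} $\X\to\Y$ is a linear map $X_0\to Y_0$ sending
each $X_s$ into $Y_s$; we call it surjective if this linear map is. By
Fitting's lemma, an endomorphism of an indecomposable representation is
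nilpotent or invertible. The poset has \emph{finite type} if it has finitely
many indecomposable representations up to isomorphism.

Dimensions are denoted by the matching small letters, so $v_0=\dim V_0$ and
$v_s=\dim V_s$. We put
\[
 c_s(\V)=\dim\Big(V_s\Big/\sum_{t\prec s}V_t\Big),\qquad
 \dimv\V=(v_0;v_s),\qquad \cdn\V=(v_0;c_s(\V)).
\]
A subspace $K\subseteq V_0$ gives representations
\[
 \V_K=(K;V_s\cap K),\qquad \V/K=(V_0/K;(V_s+K)/K).
\]
Morphisms into $\V$ with image in $K$ factor through $\V_K$, and morphisms
from $\V$ that vanish on $K$ factor through $\V/K$. The \emph{proper
subrepresentations} of $\V$ are the $\V_K$ with $0\ne K\ne V_0$.

Regard $\theta\in\Zn^{\Poe}$ as a linear form. As in \cite{FI}, $\V$ is
\emph{$\theta$-stable} if $\theta(\dimv\V)=0$ and $\theta(\dimv\W)<0$ for all
proper subrepresentations $\W$. Replacing $\dimv$ by $\cdn$ defines
\emph{$\theta$-costable} representations. The word \emph{positively} means
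that $\theta$ can be chosen with $\theta_s>0$ for all $s\in\Po$.

A family of vectors $u_i\in V_0$ with \emph{labels} $\ell(i)\in\Po$
\emph{generates} $\V$ if $V_s=\spa\{u_i:\ell(i)\preceq s\}$ for all $s$. Such
a family has at least $c_s(\V)$ vectors with label $s$. A \emph{frame} of $\V$
is obtained by choosing, for each $s$, a basis of $V_s$ modulo
$\sum_{t\prec s}V_t$ and giving its vectors the label $s$. A frame generates
$\V$, so
\begin{equation}\label{eqGen}
 v_s\le\sum_{t\preceq s}c_t(\V),
\end{equation}
with equality exactly when the frame vectors with labels $\preceq s$ are
linearly independent.

Let $(u_i)$ be a frame of $\X$. For any $\Y$, the linear map
\[
 \delta:\Hom_\F(X_0,Y_0)\longrightarrow\bigoplus_i Y_0/Y_{\ell(i)},\qquad
 h\longmapsto\big(h(u_i)+Y_{\ell(i)}\big)_i,
\]
has kernel $\Hom(\X,\Y)$. Therefore
\begin{equation}\label{eqEuler}
 \dim\Hom(\X,\Y)\ \ge\ \langle\X,\Y\rangle:=x_0y_0-\sum_s c_s(\X)(y_0-y_s).
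\end{equation}
We write $\X\perp\Y$ if equality holds, that is, if $\delta$ is surjective,
and we call $\V$ \emph{rigid} if $\V\perp\V$. These notions do not depend on
the frame. Both sides of \eqref{eqEuler} are additive on direct sums, so
$\X\perp\Y$ holds if and only if it holds for all pairs of indecomposable
summands.

\begin{lem}\label{lemBasic}
Let $(u_i)$ be a frame of $\X$.
\begin{enumerate}
\item If $\X\perp\Y$ and there is a surjective morphism $\Y\to\Y'$, then
$\X\perp\Y'$.
\item If $\X\perp\V_K$, then every morphism $\X\to\V/K$ lifts to $\V$.
\item Let $(g_i)$ be vectors of $Y_0$ whose class is not in the image of
$\delta$. Define $\Z$ by $Z_0=X_0\oplus Y_0$ and
$Z_s=Y_s+\spa\{u_i+g_i:\ell(i)\preceq s\}$, so that $\Z/Y_0=\X$. If
$\Z_{Y_0}=\Y$, then the projection $\Z\to\X$ has no section.
\item If $\X$ is rigid and $D\subseteq\Po$, then either the $u_i$ with labels
in $D$ are linearly independent, or $\sum_{t\in D}X_t=X_0$.
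\end{enumerate}
\end{lem}

\begin{proof}
(1) The induced maps $Y_0/Y_s\to Y'_0/Y'_s$ are surjective.

(2) Take a linear lift $\sigma:X_0\to V_0$, and vectors $k_i\in K$ with
$\sigma(u_i)-k_i\in V_{\ell(i)}$. There is a linear map $h:X_0\to K$ with
$h(u_i)-k_i\in V_{\ell(i)}\cap K$ for all $i$. Then $\sigma-h$ is a lift and a
morphism.

(3) A section has the form $x\mapsto x+h(x)$ with $h:X_0\to Y_0$ linear. It
would give $h(u_i)-g_i\in Z_{\ell(i)}\cap Y_0=Y_{\ell(i)}$ for all $i$.

(4) Suppose $\sum_{\ell(i)\in D}\lambda_iu_i=0$ with $\lambda_j=1$, and let
$x\in X_0$. Choose a linear map $h$ with $h(u_j)-x\in X_{\ell(j)}$ and
$h(u_i)\in X_{\ell(i)}$ for $i\ne j$. Applying $h$ to the relation gives
$x\in\sum_{t\in D}X_t$.
\end{proof}

\section{Rigid representations of posets}\label{secRigid}

Define the \emph{size} of a representation by
\[
 |\V|=v_0+\#\{s:\ 0\ne V_s\ne V_0\}.
\]
It does not increase on passing to a direct summand, and $|\V/K|<|\V|$ for
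$K\ne0$. In this section we assume:
\begin{equation}\label{eqHyp}
 \parbox{0.8\textwidth}{$\V$ is indecomposable, and every indecomposable
 representation of $\Po$ of smaller size is rigid.}\tag{$*$}
\end{equation}

\subsection{Endomorphisms}

\begin{lem}\label{lemBrick}
$\End(\V)$ is a division algebra.
\end{lem}

\begin{proof}
Otherwise let $f$ be a nonzero nilpotent endomorphism of least rank, and let
$K$ be its image. Since $f^2$ has smaller rank, $f^2=0$. So $f$ induces a
nonzero morphism $\V/K\to\V_K$. Choose an indecomposable direct summand $\Q$
of $\V/K$ on which this morphism is nonzero. The composition
\[
 \V\to\V/K\to\Q\to\V_K\to\V
\]
is nonzero and has square zero. By the choice of $f$ its image is all of $K$,
so $\Q\to\V_K$ is surjective. Now $\Q$ is rigid by \eqref{eqHyp}, hence
$\Q\perp\V_K$ by Lemma \ref{lemBasic}(1). By Lemma \ref{lemBasic}(2) the
inclusion $\Q\to\V/K$ lifts to $\V$. Thus $\Q$ is a nonzero direct summand of
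$\V$ of smaller dimension, a contradiction.
\end{proof}

\subsection{Coordinate vectors of subrepresentations}

\begin{lem}\label{lemSum}
If $V_s\ne V_0$, then $w_s=\sum_{t\preceq s}c_t(\W)$ for every $\W=\V_K$ with
$K\subseteq V_0$.
\end{lem}

\begin{proof}
Suppose that the vectors of a frame of $\W$ with labels $\preceq s$ satisfy a
nontrivial linear relation. Let $A$ be the set of maximal labels occurring in
it. Assign each term to some $a\in A$ above or equal to its label, and add up
the terms assigned to each $a$. This gives $\sum_{a\in A}\xi_a=0$ with
$\xi_a\in W_a\subseteq V_a$. Each $\xi_a$ is nonzero, because the frame
vectors with label $a$ are independent modulo $\sum_{t\prec a}W_t$. Hence the
sum $\sum_{a\in A}V_a$ is not direct. In particular $V_s\neq0$, and the
antichain $A$ has at least two elements, so they are all strictly below $s$.

Define a representation $\V'$ on the space $V_0$ by
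\[
 V'_t=\begin{cases}
 V_0,&\text{if }t\succeq s,\\
 0,&\text{if $t$ is below two distinct elements of }A,\\
 V_t,&\text{otherwise.}
 \end{cases}
\]
Then $V'_a=V_a$ for $a\in A$, and $|\V'|<|\V|$. So every indecomposable
summand $\X$ of $\V'$ is rigid. A frame vector of $\X$ has label $\preceq a$
for at most one $a\in A$. Applying Lemma \ref{lemBasic}(4) to
$D=\{t:t\preceq a\text{ for some }a\in A\}$, we see that the sum
$\sum_{a\in A}X_a$ is direct or equals $X_0$. Grouping the summands, we get
\[
 \V'=\Y\oplus\Z,\qquad \sum_{a\in A}Y_a\ \text{ is direct},\qquad
 \sum_{a\in A}Z_a=Z_0.
\]
Here $Z_0\ne0$, since $\sum_{a\in A}V_a$ is not direct, and $Z_0\ne V_0$,
since $Z_0\subseteq\sum_{t\prec s}V_t\subseteq V_s$.

We claim that $V_0=Y_0\oplus Z_0$ also decomposes $\V$. If $t\succeq s$, then
$V_t\supseteq Z_0$. If $t$ is below distinct $a,b\in A$, then
$V_t\subseteq V_a\cap V_b=Z_a\cap Z_b\subseteq Z_0$. For all other $t$ we have
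$V_t=V'_t$. In each case $V_t=(V_t\cap Y_0)\oplus(V_t\cap Z_0)$, which
contradicts the indecomposability of $\V$.
\end{proof}

\subsection{Self-extensions}

\begin{prop}\label{propTower}
Suppose that $\V$ is not rigid. Then there are indecomposable representations
$\V[m]$ on the spaces $V_0^m$, $m\ge1$, such that $\V$ is a proper
subrepresentation of $\V[2]$ and
\[
 \dimv\V[2]=2\,\dimv\V,\qquad c_s(\V[2])\le2c_s(\V)\quad(s\in\Po).
\]
\end{prop}

\begin{proof}
Take a frame $(u_i)$ of $\V$ and vectors $g_i\in V_0$ whose class is not in
the image of $\delta$. For $x\in V_0$, let $x^{(j)}$ be $x$ placed in the
$j$-th summand of $V_0^m$, and let $x^{(0)}=0$. Define $\V[m]$ to be generated
by the vectors
\[
 u_i^{(j)}+g_i^{(j-1)}\quad\text{with label }\ell(i),\qquad 1\le j\le m.
\]
Thus $\V[1]=\V$ and $c_s(\V[2])\le2c_s(\V)$. If $K_j$ is the sum of the first
$j$ summands, then
\[
 \V[m]/K_j\cong\V[m-j],\qquad \V[m]_{K_j}=\V[j].
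\]
The first formula is clear from the generators. We check the second at each
$s$. If $V_s=V_0$, then $\V[j]_s=K_j$ by induction on $j$. If $V_s\ne V_0$,
then the $u_i$ with labels $\preceq s$ are independent by Lemma \ref{lemSum}.
So a combination of generators with these labels lies in $K_j$ only if it
involves no generator outside $\V[j]$. In particular
$\dimv\V[2]=2\,\dimv\V$, and by Lemma \ref{lemBasic}(3) the projection
$\V[2]\to\V$ has no section.

Every morphism $\V\to\V[m]$ has image in $K_1$. Otherwise take the least
$j\ge2$ for which the image lies in $K_j$. We obtain a morphism
$\V\to\V[j]/K_{j-2}\cong\V[2]$ whose composition with the projection onto $\V$
is nonzero. By Lemma \ref{lemBrick} this composition is invertible, so the
projection has a section, which is false.

Now let $p$ be an idempotent endomorphism of $\V[m]$. It preserves $K_1$ and
acts there as $0$ or $1$, by Lemma \ref{lemBrick}. Replacing $p$ by $1-p$ if
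necessary, assume $p(K_1)=0$. If $p(K_j)=0$ and $j<m$, then $p$ induces a
morphism $\V\cong\V[j+1]/K_j\to\V[m]$. Hence $p(K_{j+1})\subseteq K_1$, and
$p(K_{j+1})=p^2(K_{j+1})=0$. So $p=0$, and $\V[m]$ is indecomposable.
\end{proof}

\section{Stability and finite type}\label{secMain}

The equivalence of the first three conditions below is
\cite[Theorem 4.1]{FI}.

\begin{thm}\label{thmMain}
For a finite poset $\Po$ and any field $\F$, these conditions are equivalent:
\begin{itemize}
\item[(a)] $\Po$ has finite type;
\item[(b)] all indecomposable representations of $\Po$ are positively
costable;
\item[(c)] all indecomposable representations of $\Po$ are positively stable;
\item[(d)] all indecomposable representations of $\Po$ are rigid.
\end{itemize}
\end{thm}

\subsection{Proof that each of $(a)$, $(b)$, $(c)$ implies $(d)$}

Suppose that (d) fails. A non-rigid indecomposable representation $\V$ of
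least size satisfies \eqref{eqHyp}, so Proposition \ref{propTower} applies.
The representations $\V[m]$ show that (a) fails. If $\V[2]$ were
$\theta$-stable, we would have
$0=\theta(\dimv\V[2])=2\theta(\dimv\V)<0$. If it were $\theta$-costable with
all $\theta_s>0$, we would have
$0=\theta(\cdn\V[2])\le2\theta(\cdn\V)<0$. So (c) and (b) fail as well.
\qed

\begin{rem}
The proof of $(b)\Rightarrow(a)$ in \cite{FI} calls for an indecomposable
representation with equality in \eqref{eqGen} for all $s$ whose endomorphism
ring is not a division algebra. A poset of infinite type need not have one:
for four incomparable points with a common upper bound, equality in
\eqref{eqGen} forces a splitting into one-dimensional summands. The argument
above avoids this difficulty.
\end{rem}

\subsection{Proof of the implications $(d)\Rightarrow(b)$ and
$(d)\Rightarrow(c)$}

Assume (d), let $\V$ be indecomposable, and write $c_s=c_s(\V)$. Condition
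\eqref{eqHyp} holds, so $\End(\V)$ is a division algebra, of dimension
$e=\langle\V,\V\rangle$. The numbers $v_0$, $v_s$, $c_s$ are dimensions of
modules over it, so they are divisible by $e$. Then $e^2$ divides
$\langle\V,\V\rangle=e$, whence $e=1$. If $\W$ is a proper subrepresentation,
then $\Hom(\V,\W)=0$, as nonzero endomorphisms of $\V$ are invertible. By
\eqref{eqEuler},
\begin{equation}\label{eqKey}
 \langle\V,\V\rangle=1,\qquad\langle\V,\W\rangle\le0 .
\end{equation}
For any nonzero $\W=\V_K$ put
\[
 \mu(\W)=\frac1{w_0}\sum_s c_sw_s
 =\sum_s c_s-v_0+\frac{\langle\V,\W\rangle}{w_0}.
\]
By \eqref{eqKey}, every proper subrepresentation satisfies
\begin{equation}\label{eqGap}
 \mu(\W)\le\mu(\V)-\frac1{v_0}.
\end{equation}

Put $N=nv_0+1$ and define positive integers
\begin{equation}\label{eqWeights}
 \chi_s=1+Nc_s,\qquad
 \chi'_s=1+N\sum_{t\succeq s,\ V_t\ne V_0}c_t .
\end{equation}
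For any nonzero $\W=\V_K$, including $\V$ itself, we have
\begin{align*}
 \frac1{w_0}\sum_s\chi_sw_s&=N\mu(\W)+\frac1{w_0}\sum_sw_s,\\
 \frac1{w_0}\sum_s\chi'_sc_s(\W)&=N\mu(\W)-N\sum_{V_t=V_0}c_t
 +\frac1{w_0}\sum_sc_s(\W).
\end{align*}
The second line uses Lemma \ref{lemSum} when $V_t\ne V_0$, and $w_t=w_0$ when
$V_t=V_0$. The last term of each line lies between $0$ and $n$, and
$N/v_0>n$. So by \eqref{eqGap} both left-hand sides are strictly smaller for a
proper subrepresentation than for $\V$. This says that $\V$ is $\theta$-stable
and $\theta'$-costable for
\[
 \theta=\Big(-\sum_t\chi_tv_t;\ v_0\chi_s\Big),\qquad
 \theta'=\Big(-\sum_t\chi'_tc_t;\ v_0\chi'_s\Big).
\]
This proves (c) and (b). \qed

\subsection{Proof of the implication $(d)\Rightarrow(a)$}\label{secFiniteness}

Assume (d), and consider the Tits form
\[
 q(\alpha)=\alpha_0^2-\sum_s\alpha_s\Big(\alpha_0-\sum_{t\preceq s}\alpha_t\Big),
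 \qquad\alpha\in\Zn^{\Poe}.
\]

\emph{Step 1. An indecomposable $\V$ satisfies $q(\cdn\V)=1$ and is determined
by $\cdn\V$.} Apply Lemma \ref{lemBasic}(4) to $\{t:t\preceq s\}$ and to
$\{t:t\prec s\}$. With $c_t=c_t(\V)$, it gives
\begin{equation}\label{eqMin}
 v_s=\min\Big(v_0,\sum_{t\preceq s}c_t\Big),\qquad\text{and}\qquad
 v_s=\sum_{t\preceq s}c_t\ \text{ if }c_s>0 .
\end{equation}
Hence $q(\cdn\V)=\langle\V,\V\rangle=1$. Let $\X$ be indecomposable with
$\cdn\X=\cdn\V$. Then $\langle\X,\V\rangle=1$, so there is a nonzero morphism
$f:\X\to\V$. Put $\W=\V_{f(X_0)}$. By Lemma \ref{lemBasic}(1) we have
$\X\perp\W$, so
$\langle\V,\W\rangle=\langle\X,\W\rangle=\dim\Hom(\X,\W)>0$. By \eqref{eqKey},
$f$ is surjective. Since $\dimv\X=\dimv\V$ by \eqref{eqMin}, it is an
isomorphism.

\emph{Step 2. $q(\alpha)>0$ for $0\ne\alpha\in\Nn^{\Poe}$.} This is clear if
$\alpha_0=0$. Otherwise consider the representations $\V$ with $v_0=\alpha_0$
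and $c_s(\V)\le\alpha_s$ for all $s$. Among those with the largest
$\sum_sv_s$, choose one with the smallest $\dim\End(\V)$.

Suppose that $\V$ is not rigid. By (d) we can write $\V=\X\oplus\Y$ with
$\X\not\perp\Y$. Form $\Z$ as in Lemma \ref{lemBasic}(3). It has a generating
family with $c_s(\V)$ vectors of label $s$, and
$z_s=x_s+\dim(Z_s\cap Y_0)\ge v_s$. By maximality $\Z_{Y_0}=\Y$, so the
identity of $\X$ does not lift to $\Z$. Writing $[-,-]$ for $\dim\Hom(-,-)$
and using left exactness, we get
\[
 [\Z,\Z]\le[\X,\Z]+[\Y,\Z]<[\X,\X]+[\X,\Y]+[\Y,\X]+[\Y,\Y]=[\V,\V],
\]
contrary to the choice of $\V$. So $\V$ is rigid.

If $c_s(\V)<\alpha_s$, then $V_s=V_0$, since otherwise we could add to a frame
a vector outside $V_s$ with label $s$. Together with \eqref{eqGen}, this gives
\[
 q(\alpha)\ge v_0^2-\sum_s\alpha_s(v_0-v_s)=\langle\V,\V\rangle
 =\dim\End(\V)>0.
\]

\emph{Step 3. Only finitely many $\alpha\in\Nn^{\Poe}$ satisfy $q(\alpha)=1$.}
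Put $(\alpha,\beta)=q(\alpha+\beta)-q(\alpha)-q(\beta)$, and let
$\varepsilon_j$, $j\in\Poe$, be the standard basis. If $q(\alpha)=1$ and
$\alpha_j>0$, then
$0\le q(\alpha\pm\varepsilon_j)=2\pm(\alpha,\varepsilon_j)$. So if there were
infinitely many such $\alpha$, infinitely many would share a support $J$ and
the integers $(\alpha,\varepsilon_j)$, $j\in J$. By Dickson's lemma, every
infinite subset of $\Nn^{\Poe}$ contains distinct vectors $\alpha\le\beta$
(componentwise). For such a pair
\[
 2q(\beta-\alpha)=\sum_{j\in J}(\beta_j-\alpha_j)(\beta-\alpha,\varepsilon_j)=0,
\]
which contradicts Step 2.

Steps 1 and 3 give (a), and Theorem \ref{thmMain} is proved. \qed

\begin{rem}
By \eqref{eqGen} and \eqref{eqMin},
$c_s=\max\big(0,v_s-\sum_{t\prec s}c_t\big)$. Thus the weights
\eqref{eqWeights} are explicit functions of $\dimv\V$.
\end{rem}

\appendix

\section{Weights of Schofield type}\label{appA}

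The forms $d$ and $b$ of \cite{FI} are given by
\[
 d(\alpha,\beta)=\alpha_0\beta_0-
 \sum_s\alpha_s\Big(\beta_0-\sum_{t\preceq s}\beta_t\Big),\qquad
 b(\bar\alpha,\bar\beta)=d(\alpha,\beta),
\]
where $\bar\alpha=(\alpha_0;\sum_{t\preceq s}\alpha_t)$. The next statement
contains \cite[Propositions 4.1 and 4.3]{FI}, the two results checked there by
tables.

\begin{prop}
Let $\Po$ have finite type and let $\V$ be indecomposable. Every proper
subrepresentation $\W$ satisfies
\[
 d(\cdn\V,\cdn\W)\le0<d(\cdn\W,\cdn\V).
\]
Hence $\V$ is costable for $d(\cdn\V,-)-d(-,\cdn\V)$. If $V_s\ne V_0$ for all
$s$, then $\V$ is stable for $b(\dimv\V,-)-b(-,\dimv\V)$.
\end{prop}

\begin{proof}
All indecomposable representations are rigid, so the comparison of sizes in
the proof of Lemma \ref{lemSum} is not needed. The rest of that proof uses
only $\sum_{t\prec s}V_t\ne V_0$. Thus $w_s=\sum_{t\preceq s}c_t(\W)$ whenever
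$c_s(\V)>0$, and $d(\cdn\V,\cdn\W)=\langle\V,\W\rangle\le0$ by \eqref{eqKey}.

Passing to annihilators, $\V^*=(V_0^*;V_s^\perp)$, is a duality with the
representations of the opposite poset, which therefore has finite type. So
$\V^*$ is rigid. Restriction $\V^*\to\W^*$ is a nonzero surjective morphism.
With $c_t^*=c_t(\V^*)$, Lemma \ref{lemBasic}(1) gives
\[
 0<\langle\V^*,\W^*\rangle=v_0w_0-\sum_tc^*_tw_t .
\]
If $c_t^*>0$, then $V_t\ne V_0$. By Lemma \ref{lemSum}, and by \eqref{eqGen}
for $\V^*$,
\[
 \sum_tc_t^*w_t=\sum_sc_s(\W)\sum_{t\succeq s}c^*_t\ge\sum_sc_s(\W)(v_0-v_s).
\]
Hence $0<\langle\W,\V\rangle\le d(\cdn\W,\cdn\V)$, the last inequality by
\eqref{eqGen}. Finally, if $V_s\ne V_0$ for all $s$, then Lemma \ref{lemSum}
gives $\dimv\V=\overline{\cdn\V}$ and $\dimv\W=\overline{\cdn\W}$. So the
assertion about $b$ follows from the one about $d$.
\end{proof}

\end{document}
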